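\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{introlem}{Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Cox{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\reg{{\rm reg}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title[Iteration of Cox rings via Skoda's theorem]{Iteration of Cox rings for Fano type varieties \\ via Skoda's theorem}
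\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Braun's theorem that the iteration of Cox rings of a Fano type variety or a Kawamata log terminal quasicone ends with a factorial ring. Earlier proofs quote a finiteness theorem for fundamental groups. We instead bound the degrees of the relevant covers directly, by a dimension count and a version of Skoda's theorem for fractional powers. The minimal model program is needed only for finite generation.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a normal complex variety $X$ whose units are constant and whose divisor class group is finitely generated. One calls $X$ a \emph{Mori Dream Space} (MDS) if the \emph{Cox ring}
$$
\Cox(X)=\bigoplus_{[D]\in\Cl(X)}\Gamma(X,\cO_X(D))
$$
is of finite type over $\CC$, see~\cite{ADHL}. Its spectrum $\overline X$ is then again a normal variety. Starting from $X^{(0)}:=X$, we may therefore put $X^{(i+1)}:=\overline{X^{(i)}}$ for as long as $X^{(i)}$ is an MDS. If this leads to a factorial $X^{(N)}$, then $X$ is said to have \emph{finite iteration of Cox rings with factorial master Cox ring} $\CC[X^{(N)}]$.

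The construction goes back to Arzhantsev, Braun, Hausen and Wrobel~\cite{ABHW}, who treated log terminal singularities with a torus action of complexity one. Braun~\cite[Thm.~3]{Br} then settled the case of all Fano type varieties and all Kawamata log terminal (klt) quasicones. Our aim is a simpler proof of his result:

\begin{introthm}[Braun]
\label{thm:main}
If $X$ is a variety of Fano type or a klt quasicone, then every $X^{(i)}$ is defined and is an MDS, and $X^{(N)}$ is factorial for some $N$.
\end{introthm}

The proof in~\cite{Br} has three parts. First, the $X^{(i)}$ are shown to be Gorenstein canonical quasicones, using the positive characteristic methods of~\cite{GOST}. This makes the finite generation results of~\cite{BCHM} available at each step. Second, the iteration is converted into a tower of finite covers. Third, the tower is stopped by a theorem of Greb, Kebekus and Peternell~\cite{GKP}. That theorem rests on Xu's finiteness of local \'etale fundamental groups~\cite{Xu}, whose proof uses the boundedness results of~\cite{HMX}. The later treatments~\cite{BM, BGLM} work with more general singularities and likewise quote a finiteness theorem from~\cite{Xu, GKP, Br2}.

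We keep Braun's tower of finite covers. Since every iterated Cox ring is the Cox ring of a member of this tower, we can apply~\cite{BCHM} there, and the first part becomes unnecessary. For the third part, we prove the following known statement directly.

\begin{introthm}
\label{thm:bound}
For a klt quasicone $X$, the connected finite \'etale covers of $X_\reg$ have bounded degree.
\end{introthm}

The idea is simple. A Galois cover of large degree carries many functions of low degree, so one of them is very singular. Its norm is a function of controlled degree on $X$ and cannot be very singular. The only difficulty is that the conjugate functions are singular in different directions, so that their singularities might average out in the norm. The next lemma says that averaging gains at most the dimension as a factor, \emph{however many functions there are}.

\begin{introlem}
\label{le:key}
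Let $(Z,\Delta)$ be an affine pair of dimension $n$, let $f_1,\ldots,f_r\in\CC[Z]$ be nonzero and let $t>0$ be rational. Assume that
$$
\Bigl(Z,\ \Delta+\frac{nt}{r}\dv(f_1\cdots f_r)\Bigr)
$$
is klt. Then for each $z\in Z$ there is an $i$ such that $(Z,\Delta+t\dv f_i)$ is klt at $z$.
\end{introlem}

To prove it, we adjoin the roots $f_i^t$, apply Skoda's division argument~\cite{Sk} to them and take the trace. Nothing deeper than resolution of singularities and Kawamata--Viehweg vanishing enters Lemma~\ref{le:key} or Theorem~\ref{thm:bound}. The one further deep input for Theorem~\ref{thm:main} is~\cite{BCHM}. Some such input is unavoidable, as the theorem includes the statement that Fano type varieties are MDS.

The tools are borrowed. The Koszul complex proof of Skoda's theorem is that of Lipman and Ein--Lazarsfeld, see~\cite[Sec.~9.6]{Laz}. Computing multiplier ideals as traces from covers on which roots exist is due to Blickle, Schwede and Tucker~\cite[Thm.~8.1]{BST}, see also~\cite{RS}. Producing singular divisors by counting dimensions is classical. We have not found Lemma~\ref{le:key}, or this use of it, in the literature. The closest proofs of statements like Theorem~\ref{thm:bound} also play the growth of a volume under covers against an upper bound. Carvajal-Rojas, Schwede and Tucker~\cite{CST} use the $F$-signature in positive characteristic, and Bhatt, Gabber and Olsson~\cite{BGO} transfer their result to characteristic zero. Xu and Zhuang~\cite[Cor.~1.4]{XZ} use the normalized volume, after proving that its minimizer is unique and hence Galois invariant. Lemma~\ref{le:key} plays the role of this invariance, at the price of a bound that is not sharp.

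\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}
\label{sec:prelim}

Varieties are irreducible, defined over $\CC$ and of positive dimension. An open subset is \emph{big} if its complement has codimension at least two. A normal variety is \emph{factorial} if its class group vanishes.

A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier. We write $A_{X,\Delta}(E)$ for the log discrepancy of a prime divisor $E$ over $X$, also when $\Delta$ is not effective. The pair is \emph{klt at} $x$ if $A_{X,\Delta}(E)>0$ for all $E$ whose centre contains $x$. This is an open condition on $x$. A projective $X$ is of \emph{Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$.

A \emph{quasicone} is an affine variety $X=\Spec R$, where $R$ is $\ZZ_{\ge0}$-graded with $R_0=\CC$. Its units are constant, and its \emph{vertex} is the point defined by $R_{>0}$. It is a \emph{klt quasicone} if some pair $(X,\Delta)$ is klt. We do not require $\Delta$ to be $\CC^*$-invariant.

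We quote the following results.

\begin{itemize}
\item[(F1)] \emph{Ramification formula}, see~\cite[Prop.~5.20]{KM} and its proof. Let $(Z,\Delta)$ be a pair and $\pi\colon W\to Z$ proper, surjective and generically finite with $W$ normal. Write $K_W+B=\pi^*(K_Z+\Delta)$, where $K_Z$ and $K_W$ come from the same rational form. Every extension of a valuation $\operatorname{ord}_E$ to $\CC(W)$ has the form $\frac1e\operatorname{ord}_{E'}$ for a prime divisor $E'$ over $W$, every $E'$ occurs, and $A_{W,B}(E')=eA_{Z,\Delta}(E)$.

\item[(F2)] \emph{Vanishing}~\cite[Thm.~1-2-3]{KMM}. Let $W$ be smooth and projective birational over an affine variety. Let $\Theta$ be a $\QQ$-divisor with simple normal crossing (snc) support and coefficients in $[0,1)$. If $D$ is an integral divisor with $D-K_W-\Theta$ relatively nef, then $H^p(W,\cO_W(D))=0$ for $p>0$.

\item[(F3)] \emph{Multiplicities}~\cite[Props.~9.3.2, 9.5.13]{Laz}. At a smooth point of $Z$, a pair $(Z,D)$ is klt if $D$ has multiplicity less than $1$, and is not klt if $D$ has multiplicity at least $\dim Z$.

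\item[(F4)] \emph{Cones}~\cite[Le.~3.1]{Kol}. If $(X,\Delta)$ is projective and klt and $L=-r(K_X+\Delta)$ is ample and Cartier with $r>0$, then $\Spec\bigoplus_{k\ge0}\Gamma(X,kL)$ is a klt quasicone.

\item[(F5)] \emph{Finite generation}~\cite[Cors.~1.4.3, 1.1.9]{BCHM}. An affine klt pair $(X,\Delta)$ admits a small projective birational morphism $X'\to X$ with $X'$ $\QQ$-factorial. If $H,B_1,\ldots,B_k$ are effective $\QQ$-divisors on $X'$ with $H$ ample and all $(X',H+B_i)$ klt, then
$$
\bigoplus_{m\in\NN^k}\Gamma\Bigl(X',\Bigl\lfloor\sum m_i(K_{X'}+H+B_i)\Bigr\rfloor\Bigr)
$$
is a finitely generated $\CC[X]$-algebra.
\end{itemize}

Units, class group and Cox ring of a normal variety $X$ do not change when we pass to a smooth big open subset $U$. Assume that the units are constant and $\Cl(X)=\Pic(U)$ is finitely generated. Then $\Cox(X)=\Gamma(U,\cS)$, where the \emph{Cox sheaf} $\cS$ is a $\Pic(U)$-graded commutative $\cO_U$-algebra such that
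\begin{equation}
\label{eq:cox}
\cS_w\text{ is invertible of class }w,\qquad
\cS_w\otimes\cS_{w'}\to\cS_{w+w'}\text{ is an isomorphism.}
\end{equation}
These properties determine $\cS$ up to isomorphism. Indeed, after splitting $\Pic(U)$ into cyclic groups, the only choice is a trivialization of $L^{d}$ for each generator $L$ of finite order $d$. Two choices differ by a constant, which is absorbed by rescaling $L$.

The \emph{characteristic space} $\widehat U:=\Spec_U\cS$ is a smooth variety. If $X$ is an MDS, then $\overline X$ is normal and contains $\widehat U$ as a big open subset, see~\cite[Secs.~1.5.1, 1.6.1, 1.6.3]{ADHL}. In particular, it makes no difference whether one iterates with characteristic spaces or with the spaces $\overline X$.

\section{Principal torus bundles}
\label{sec:bundles}

In this section we reduce one step of the iteration to a finite cover. The reduction is due to Braun~\cite[Le.~1, Prop.~2.2]{Br}. We derive it directly from~\eqref{eq:cox}.

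\begin{proposition}
\label{prop:torus}
Let $V$ be a smooth variety with constant units. Let $L_1,\ldots,L_r$ be line bundles forming a basis of a free subgroup $M\subseteq\Pic(V)$, and put
$$
P:=\Spec_V\bigoplus_{m\in\ZZ^r}L_1^{m_1}\otimes\cdots\otimes L_r^{m_r}.
$$
Then $P$ has constant units and $\Pic(P)=\Pic(V)/M$. If $\Pic(V)$ is finitely generated, then $\Cox(P)\cong\Cox(V)$.
\end{proposition}

\begin{proof}
A unit of the $M$-graded domain $\Gamma(P,\cO)$ is homogeneous. It trivializes the line bundle given by its degree, so it has degree zero and is constant.

The variety $P$ is obtained from a split vector bundle over $V$ by removing the $r$ coordinate hyperplane bundles. The vector bundle has Picard group $\Pic(V)$, and the removed divisors have classes $L_j^{-1}$. Hence $\Pic(P)=\Pic(V)/M$.

Finally, let $\cS$ be the Cox sheaf of $V$ and $\cS_M:=\bigoplus_{m\in M}\cS_m$, so that $P=\Spec_V\cS_M$. View $\cS$ as a sheaf of algebras on $P$, graded by $\Pic(V)/M$. Its part of degree $w+M$ is $\cS_w\otimes\cS_M$, the pullback of $\cS_w$. So it satisfies~\eqref{eq:cox} on $P$.
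\end{proof}

\begin{corollary}
\label{cor:step}
Let $U$ be smooth with constant units, finitely generated Picard group and Cox sheaf $\cS$. Let $T\subseteq\Pic(U)$ be the torsion subgroup and $U':=\Spec_U\bigoplus_{w\in T}\cS_w$.
\begin{enumerate}
\item $U'\to U$ is a connected \'etale Galois cover of degree $|T|$.
\item If $U'$ has constant units and finitely generated Picard group, then so has $\widehat U$, and $\Cox(\widehat U)\cong\Cox(U')$.
\item If $T=0$, then $\Pic(\widehat U)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By~\eqref{eq:cox}, $U'\to U$ is a principal $\Hom(T,\CC^*)$-bundle. It is connected because $\widehat U$ maps onto it. Write $\Pic(U)=T\oplus M$ with $M$ free. Then $\widehat U=U'\times_U\Spec_U\cS_M$. The pullback $M\to\Pic(U')$ is injective, since its composition with the norm is multiplication by $|T|$. So Proposition~\ref{prop:torus} applies to $\widehat U\to U'$ and gives (2) and (3).
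\end{proof}

\begin{remark}
Although we do not need it, the Gorenstein property of Cox rings in the sense of~\cite[Thm.~1]{Br} also follows from~\eqref{eq:cox}. As $\widehat U\to U$ is a principal quasitorus bundle, its relative tangent sheaf is trivial, so $\omega_{\widehat U}$ is the pullback of $\omega_U$. Every line bundle on $U$ becomes trivial on $\widehat U$, because $\cS_w\otimes\cS\cong\cS$. Thus $K_{\overline X}\sim0$ for every MDS $X$. Compare~\cite{HK} for free class groups.
\end{remark}

\section{Skoda's theorem for fractional powers}
\label{sec:skoda}

This section contains the only application of a vanishing theorem in our argument.

\begin{proof}[Proof of Lemma~\ref{le:key}]
Write $t=a/b$ and choose a finite Galois extension $\LL$ of $\CC(Z)$ with elements $g_i$ such that $g_i^b=f_i^a$. The normalization $Z'$ of $Z$ in $\LL$ is affine, and the $g_i$ are regular on it. Take a projective resolution $W\to Z'$, with induced map $\pi\colon W\to Z$, such that
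$$
(g_1,\ldots,g_r)\cO_W=\cO_W(-F),\qquad K_W+B=\pi^*(K_Z+\Delta),
$$
where $F$ is an effective divisor and $B$ has snc support. For $j\in\ZZ$ set
$$
\cF_j:=\cO_W(-\lfloor B\rfloor-jF)\subseteq\LL .
$$
Since $F\le\dv g_i$ for all $i$, we have $nF\le\frac{nt}{r}\pi^*\dv(f_1\cdots f_r)$. By the assumption and (F1), the coefficients of $B+nF$ are less than $1$. This means that $1\in\Gamma(W,\cF_n)$.

The $g_i$ generate $\cO_W(-F)$, so their Koszul complex
$$
\cdots\to\Lambda^3\CC^r\otimes\cF_{n-3}\to\Lambda^2\CC^r\otimes\cF_{n-2}\to\CC^r\otimes\cF_{n-1}\to\cF_n\to0
$$
is exact. We have $H^p(W,\cF_{n-1-p})=0$ for all $p\ge1$. For $p\ge n$, this holds because $Z'$ is affine and the fibres of $W\to Z'$ have dimension less than $n$. For $p<n$, it follows from (F2), as $-F$ is globally generated and
$$
-\lfloor B\rfloor-jF=K_W+\{B\}-\pi^*(K_Z+\Delta)-jF .
$$
Hence $\CC^r\otimes\cF_{n-1}\to\cF_n$ is surjective on global sections, and we get
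$$
1=g_1h_1+\cdots+g_rh_r,\qquad h_i\in\Gamma(W,\cF_{n-1})\subseteq\Gamma(W,\cF_0).
$$

Put $u_i:=\Tr_{\LL/\CC(Z)}(g_ih_i)$. If $h_i\neq0$, then $B-\dv h_i\le\{B\}$, so for all $E'$ over $W$
$$
A_{W,B}(E')+\operatorname{ord}_{E'}(h_i)\ge A_{W,\{B\}}(E')>0 .
$$
Let $E$ be a prime divisor over $Z$. By (F1), \emph{every} extension $v$ of $\operatorname{ord}_E$ to $\LL$ satisfies $v(h_i)>-A_{Z,\Delta}(E)$, and clearly $v(g_i)=t\operatorname{ord}_E(f_i)$. The Galois group permutes these extensions. Summing over the conjugates of $g_ih_i$, we obtain
\begin{equation}
\label{eq:trace}
\operatorname{ord}_E(u_i)>t\operatorname{ord}_E(f_i)-A_{Z,\Delta}(E)=-A_{Z,\Delta+t\dv f_i}(E).
\end{equation}
For prime divisors $E\subset Z$, the right hand side is at least $-1$. So the $u_i$ are regular on $Z$. Their sum is the nonzero constant $[\LL:\CC(Z)]$, hence $u_i(z)\ne0$ for some $i$. For this $i$ and any $E$ whose centre contains $z$, the left hand side of~\eqref{eq:trace} is zero. Thus $(Z,\Delta+t\dv f_i)$ is klt at $z$.
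\end{proof}

\section{Covers of quasicones are bounded}
\label{sec:covers}

Our goal here is Theorem~\ref{thm:bound}. Fix a quasicone $X=\Spec R$ of dimension $n$ and a klt pair $(X,\Delta)$. We keep the letter $\Delta$ for its pullbacks to products with $\CC$ and to covers that are \'etale over $X_\reg$. We first record two standard facts.

\begin{lemma}
\label{le:lift}
Let $p\colon V\to X_\reg$ be a connected \'etale Galois cover with group $G$ of order $d$, and let $Y=\Spec S$ be the normalization of $X$ in $\CC(V)$. Then the grading of $R$ extends to a $G$-stable $\frac1d\ZZ_{\ge0}$-grading of $S$ with $S_0=\CC$, and $(Y,\Delta)$ is klt. In particular, $Y$ is a klt quasicone.
\end{lemma}

\begin{proof}
The normal subgroup $\pi_1(V)\subseteq\pi_1(X_\reg)$ contains all $d$-th powers. So the map $(s,v)\mapsto s^d\cdot p(v)$ has a unique lift $\CC^*\times V\to V$ that is the identity for $s=1$. The lift is algebraic, its graph being a connected component of $(\CC^*\times V)\times_{X_\reg}V$. By uniqueness of lifts, it is an action and commutes with $G$.

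As $V$ is big in $Y$, the action grades $S=\Gamma(V,\cO)$. After dividing degrees by $d$, this extends the grading of $R$. For homogeneous $f\in S$, the $j$-th elementary symmetric function of its conjugates lies in $R_{j\deg f}$. Hence $f=0$ if $\deg f<0$, and $f\in\CC$ if $\deg f=0$. The pair $(Y,\Delta)$ is klt by (F1).
\end{proof}

\begin{lemma}
\label{le:alpha}
There is a rational $\alpha>0$ with the following property. Let $k\ge1$ be an integer and $h$ a regular function on $X\times\CC$ with $h(\cdot,s)\in R_{\le k}\setminus\{0\}$ for all $s\in\CC$. Then $(X\times\CC,\Delta+\frac{\alpha}{k}\dv h)$ is klt.
\end{lemma}

\begin{proof}
Take a projective log resolution $\mu\colon W\to X$ and write $K_W+B=\mu^*(K_X+\Delta)$. Then $B\le(1-\varepsilon)\Sigma$ for a reduced snc divisor $\Sigma$ and a rational $0<\varepsilon<1$. Embed $X\subseteq\CC^m\subseteq\PP^m$ by homogeneous generators of positive degree. Choose a smooth projective compactification $W'$ of $W$ such that $\mu$ extends to $W'\to\PP^m$. Let $H$ be the pullback of a hyperplane, let $H'$ be very ample on $W'$, and put $c:=H\cdot(H')^{n-1}>0$.

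An element of $R_{\le k}$ is a polynomial of degree at most $k$ in the generators. If it is nonzero, its divisor on $W$ is thus the restriction of a member of $|kH|$, and has multiplicity at most $kc$ at each point. Restricting to the slices $W\times\{s\}$, we see that $h$ has multiplicity at most $kc$ everywhere on $W\times\CC$. So $D:=\frac1{2kc}\dv h$ is a klt boundary on $W\times\CC$ by (F3). As $\Sigma\times\CC$ is log canonical, the convex combination $(1-\varepsilon)(\Sigma\times\CC)+\varepsilon D$ is klt. It is at least $B\times\CC+\varepsilon D$, so we can take $\alpha:=\varepsilon/(2c)$.
\end{proof}

Taking powers of suitable homogeneous generators, we find algebraically independent $x_1,\ldots,x_n\in R$, homogeneous of one degree $e\geq 1$. Our bound reads as follows.

\begin{theorem}[Theorem~\ref{thm:bound}]
\label{thm:effective}
Let $q$ be an integer with $q\ge2e(n+1)^2/\alpha$. Then every connected finite \'etale cover $V\to X_\reg$ has degree $d\le q^n$.
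\end{theorem}

\begin{proof}
Suppose that $d>q^n$. Passing to the Galois closure, we may assume that the cover is Galois. Let $G$ and $Y=\Spec S$ be as in Lemma~\ref{le:lift}, let $o\in Y$ be the vertex, and fix $y_0\in V$.

We first find a very singular function. Choose a basis $b_1,\ldots,b_d\in S$ of $\CC(Y)$ over $\CC(X)$ and an integer $l\ge1$ with all $b_j\in S_{\le el}$. The products of the $b_j$ with the monomials of degree at most $l$ in $x_1,\ldots,x_n$ are linearly independent. Therefore
$$
\dim S_{\le2el}\ \ge\ d\binom{l+n}{n}\ >\ q^n\binom{l+n}{n}\ \ge\ \binom{ql+n}{n}=\dim\cO_{Y,y_0}/\mathfrak m_{y_0}^{ql+1},
$$
and some nonzero $f\in S_{\le2el}$ has multiplicity greater than $ql$ at $y_0$.

Next we move its singularity to the vertex by homogenizing. Let $f_j$ be the homogeneous parts of $f$ and $\delta$ the top degree occurring. On $Z:=Y\times\CC$ put
$$
\Phi(y,s):=\sum_j s^{d(\delta-j)}f_j(y),\qquad\text{so that}\qquad\Phi(s\cdot y,s)=s^{d\delta}f(y).
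$$
Thus $\Phi$ has multiplicity greater than $ql$ at the smooth points $(s\cdot y_0,s)$ with $s\neq0$. These tend to $z:=(o,0)$ as $s\to0$. Set $t:=(n+1)/(ql)$. By (F3) and openness of the klt locus, $(Z,\Delta+t\dv\Phi)$ is not klt at $z$. Since $G$ fixes $z$ and preserves $\Delta$,
\begin{equation}
\label{eq:nonklt}
(Z,\Delta+t\dv\sigma\Phi)\text{ is not klt at $z$ for any }\sigma\in G.
\end{equation}

Now consider the norm $h:=\prod_{\sigma\in G}\sigma\Phi\in R[s]$. For every $s\in\CC$, the function $\Phi(\cdot,s)$ lies in $S_{\le2el}$ and has top part $f_\delta\ne0$. Hence $h(\cdot,s)\in R_{\le2eld}\setminus\{0\}$. The choice of $q$ gives
$$
\frac{(n+1)t}{d}=\frac{(n+1)^2}{qld}\le\frac{\alpha}{2eld}.
$$
So $(Z,\Delta+\frac{(n+1)t}{d}\dv h)$ is klt, by Lemma~\ref{le:alpha} and by (F1) for $Z\to X\times\CC$. As $\dim Z=n+1$, Lemma~\ref{le:key} applies to the $d$ functions $\sigma\Phi$ and contradicts~\eqref{eq:nonklt}.
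\end{proof}

\section{Iteration of Cox rings}
\label{sec:ICR}

It remains to put the pieces together. The next statement is part of~\cite[Thm.~2]{Br}. We deduce it from Theorem~\ref{thm:bound} and (F5).

\begin{proposition}
\label{prop:MDS}
Every klt quasicone $X$ is an MDS.
\end{proposition}

\begin{proof}
Let $W$ be a smooth projective compactification of $X_\reg$. If the abelian variety $\Pic^0(W)$ were nonzero, it would have points of every finite order. These would give connected cyclic \'etale covers of $W$, and so of $X_\reg$, of every degree. Theorem~\ref{thm:bound} excludes this. Hence $\Pic(W)$ embeds into $H^2(W,\ZZ)$, and its quotient $\Cl(X)$ is finitely generated.

Choose divisors $D_1,\ldots,D_k$ generating $\Cl(X)$ as a monoid. Then $\Cox(X)$ is a quotient of the domain
$$
Q:=\bigoplus_{m\in\NN^k}\Gamma\Bigl(X,\cO_X\Bigl(\sum m_iD_i\Bigr)\Bigr).
$$
Let $(X,\Delta)$ be klt. Finite generation of $Q$ over $\CC[X]$ can be checked on an affine open cover, so we may assume $K_X+\Delta\sim_\QQ0$. Take $X'\to X$ as in (F5), identify the divisors on $X$ and $X'$, and let $H\ge0$ be ample on $X'$. As $X$ is affine, $D_i\sim H+B_i$ with $B_i\ge0$. For small rational $\varepsilon>0$, the pairs $(X',\varepsilon H+\Delta+\varepsilon B_i)$ are klt, with log canonical divisors $\QQ$-linearly equivalent to $\varepsilon D_i$. By (F5), the subalgebra $Q':=\bigoplus_m Q_{lm}$ is finitely generated for some $l\ge1$.

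Finally, split $Q$ into finitely many $Q'$-modules according to the degree modulo $l$. If $a\neq 0$ lies in one of them, then multiplication by $a^{l-1}$ embeds that module into $Q'$. So $Q$ is finite over $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $X$ be a klt quasicone. We define klt quasicones $X_i$, starting with $X_0:=X$. Given $X_i$, it is an MDS by Proposition~\ref{prop:MDS}. Let $U_i$ be its smooth locus, $U_i'\to U_i$ the cover from Corollary~\ref{cor:step}, and $X_{i+1}$ the normalization of $X_i$ in $\CC(U_i')$. By Lemma~\ref{le:lift}, this is a klt quasicone.

The open subsets $U_i'\subseteq X_{i+1}$ and $\widehat U_i\subseteq\overline{X_i}$ are big. Since $X_{i+1}$ is an MDS, Corollary~\ref{cor:step}~(2) shows that $\overline{X_i}$ is an MDS with Cox ring $\Cox(X_{i+1})$. By induction, all $X^{(i)}$ are defined and are MDS, and $X^{(i+1)}\cong\overline{X_i}$. The two towers fit together as follows, where diagonal arrows are Cox constructions and the bottom arrows are finite:
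$$
\xymatrix{
\cdots\ar[r] & X^{(3)}\ar[r]\ar[rd] & X^{(2)}\ar[r]\ar[rd] & X^{(1)}\ar[rd] \\
& \cdots\ar[r] & X_2\ar[r] & X_1\ar[r] & X_0 .
}
$$
The map $X_i\to X$ is \'etale over $X_\reg$ and has degree $\prod_{j<i}|\Cl(X_j)_{\rm tors}|$. These degrees are bounded by Theorem~\ref{thm:bound}, so some $\Cl(X_i)$ is torsion free. By Corollary~\ref{cor:step}~(3), $X^{(i+1)}\cong\overline{X_i}$ is factorial.

Now let $X$ be of Fano type, and let $C$ be the klt quasicone given by (F4). The ample class $L$ has infinite order in $\Cl(X)$. The associated $\CC^*$-bundle over $X_\reg$ is a big open subset of $C$. By Proposition~\ref{prop:torus}, we have $\Cl(C)=\Cl(X)/\ZZ L$. Hence $\Cl(X)$ is finitely generated, and the same proposition gives $\Cox(X)\cong\Cox(C)$. So $X$ is an MDS with $X^{(i)}\cong C^{(i)}$ for all $i\ge1$, and the first case applies.
\end{proof}

\section*{Questions}

For an $n$-dimensional klt quasicone, the proof reaches a factorial ring after at most $1+n\log_2q$ steps, where $q$ depends on $X$ as in Theorem~\ref{thm:effective}. Braun and Moraga~\cite{BM} bound the number of steps in terms of $n$ alone, using the Jordan property of regional fundamental groups. Our argument does not recover this.

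\begin{question}
Can a bound depending only on the dimension be obtained from vanishing theorems, without boundedness of Fano varieties?
\end{question}

Theorem~\ref{thm:bound} sees only the finite quotients of $\pi_1(X_\reg)$, whereas the group itself is finite by~\cite{Br2}. Skoda's original theorem is an $L^2$ statement and makes sense on infinite covers too.

\begin{question}
Is there an $L^2$ version of Lemma~\ref{le:key} that yields the finiteness of $\pi_1(X_\reg)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABHW} I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel, \emph{Log terminal singularities, platonic tuples and iteration of Cox rings}, Eur. J. Math. 4 (2018).

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.

\bibitem{BGO} B.~Bhatt, O.~Gabber, M.~Olsson, \emph{Finiteness of \'etale fundamental groups by reduction modulo $p$}, arXiv:1705.07303.

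\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BST} M.~Blickle, K.~Schwede, K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. 137 (2015).

\bibitem{Br} L.~Braun, \emph{Gorensteinness and iteration of Cox rings for Fano type varieties}, arXiv:1903.07996.

\bibitem{Br2} L.~Braun, \emph{The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

\bibitem{BGLM} L.~Braun, D.~Greb, K.~Langlois, J.~Moraga, \emph{Reductive quotients of klt singularities}, arXiv:2111.02812.

\bibitem{BM} L.~Braun, J.~Moraga, \emph{Iteration of Cox rings of klt singularities}, arXiv:2103.13524.

\bibitem{CST} J.~Carvajal-Rojas, K.~Schwede, K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

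\bibitem{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai, S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).

\bibitem{GKP} D.~Greb, S.~Kebekus, T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016).

\bibitem{HMX} C.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem{HK} M.~Hashimoto, K.~Kurano, \emph{The canonical module of a Cox ring}, Kyoto J. Math. 51 (2011).

\bibitem{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987).

\bibitem{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

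\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{RS} S.~Rodr\'iguez-Villalobos, K.~Schwede, \emph{Thresholds of singularities in characteristic zero}, arXiv:2608.30290.

\bibitem{Sk} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ec. Norm. Sup\'er. 5 (1972).

\bibitem{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014).

\bibitem{XZ} C.~Xu, Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\end{thebibliography}

\end{document}
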